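# Static regularity of Euclidean hypersurfaces from Plancherel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Huang proved in 2022 that, in a suitable one-sided family of closed hypersurfaces of $\mathbb R^n$, the static regular members contain an open dense subfamily. In 2026 they removed the genericity through a theory of strict stability for the ADM mass. We give a short, self-contained proof that the boundary of every smooth bounded domain is static regular. It uses one matrix identity, the divergence theorem and Plancherel's theorem, and no elliptic theory.

## 1. Introduction

Let $n\ge 3$, let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with boundary $\Sigma$, and put $M=\mathbb R^n\setminus\Omega$. Let $\nu$ be the unit normal pointing into $M$, let $A=\nabla\nu|_{T\Sigma}$ be the second fundamental form, and let $H=\operatorname{tr}A$. A prime denotes linearization at the Euclidean metric, and $h^\top$ is the part of a tensor $h$ tangential to $\Sigma$.

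We write $C^m_{-q}(M)$ for the tensors $u$ that are $C^m$ up to the boundary and satisfy $|\nabla^ju|\le C(1+|x|)^{-q-j}$ for $0\le j\le m$. This space contains the weighted Hölder space $C^{m,\alpha}_{-q}(M)$.

The homogeneous linearization of Bartnik's static extension problem, for a symmetric 2-tensor $h$ and a function $v$, is

$$
\operatorname{Ric}'(h)=\nabla^2v,\quad \Delta v=0\quad\text{in }M,\qquad\quad h^\top=0,\quad H'(h)=0\quad\text{on }\Sigma. \tag{1}
$$

Fix $\alpha\in(0,1)$ and $q\in(\frac{n-2}{2},n-2)$. An and Huang call $\Sigma$ *static regular* if every solution $(h,v)\in C^{2,\alpha}_{-q}(M)$ of (1) has $A'(h)=0$ on $\Sigma$. For connected $\Sigma$, they showed that this implies existence and local uniqueness of static vacuum extensions for all nearby Bartnik data [1, Theorem 3]. The main theorem of [2] is the following.

**Theorem A** (An–Huang [2, Theorem 7]). *Let $\Omega_t$, $t\in[-\delta,\delta]$, be smooth bounded domains whose connected boundaries $\Sigma_t$ move with a smooth deformation vector. Suppose that the normal speed is nonnegative, and is positive on a dense subset of a set $\hat\Sigma_t\subset\Sigma_t$ with $\pi_1(\Sigma_t,\hat\Sigma_t)=0$. Then $\Sigma_t$ is static regular for all $t$ in an open dense set $J\subset(-\delta,\delta)$.*

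### Previous results

The extension problem near the round sphere was studied by Miao [11], Anderson–Khuri [6] and Anderson [5]. An and Huang [1] proved static regularity for star-shaped hypersurfaces and for generic leaves of a generalized foliation.

Their proof of Theorem A uses Fredholm theory to differentiate solutions of (1) in $t$. A Green identity and two domain variations then produce extra boundary conditions on $\hat\Sigma_t$. The proof ends with two unique continuation arguments and an analytic extension theorem for local vector fields from [3].

The strongest previous result, and the simplest previous route to Theorem A that I know, is in their recent preprint [4]. There they show that the solutions of (1) are pure gauge for *every* smooth bounded domain with connected boundary. That argument has three parts.

1. On $\mathbb R^n$, the Hessian of the ADM mass under the scalar-flat constraint is coercive modulo diffeomorphisms. This result of Choquet-Bruhat and Marsden [8] is obtained from a York decomposition in weighted Sobolev spaces and an elliptic gauge projection.
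2. Coercivity modulo diffeomorphisms is inherited by exterior regions with fixed Bartnik data.
3. A solution of (1) is a null direction of the Hessian, and hence is pure gauge.

The paper [4] also treats other backgrounds and local mass minimization, which we do not address.

### What is new

We give an elementary proof of the following statement.

**Theorem B.** *Let $M\subset\mathbb R^n$, $n\ge3$, be a closed region with smooth compact boundary $\Sigma$, and let $q>\frac{n-2}{2}$. If $(h,v)\in C^2_{-q}(M)$ solves (1), then $A'(h)=0$ on $\Sigma$ and $\nabla^2v=0$ in $M$.*

Applied to each $M=\mathbb R^n\setminus\Omega_t$, this gives **Theorem A with $J=(-\delta,\delta)$**, without using the hypotheses on the family.

For exterior regions with connected boundary and Hölder data, the conclusion of Theorem B already follows from [4]. Here $M$ may also be bounded, and neither $M$ nor $\Sigma$ need be connected. The main contribution, however, is the proof.

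The simplification is that we need not show that $h$ is pure gauge. After an explicit normalization, we extend $h$ by zero to $\mathbb R^n$. The linearized Ricci tensor of the extension is the measure

$$\nabla^2v\,dx|_M-A'(h)\,d\sigma|_\Sigma ,$$

so it suffices to show that its Fourier transform vanishes. One matrix identity, (5) below, computes both the surface term and the Fourier transform. This replaces parts 1 and 2 above. We need no tensor decomposition theorem, gauge projection, coercivity estimate or inheritance theorem, and we solve no differential equation. No result from the references is used.

**Credit for the ideas.** The underlying positivity is that of the second variation of mass at flat space, due to Brill–Deser [7] and Choquet-Bruhat–Marsden [8]. Its use for problem (1) is due to [4], and equation (10) below is a form of their part 3. Normalizing $h$ at the boundary and extending by zero appears in [1, 2], in the case where $A'(h)$ is already known to vanish. The surface term is the linearization of Israel's junction formula [9]. That matching mean curvatures create no scalar curvature along $\Sigma$ is the principle behind Miao's theorem on corners [10].

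## 2. Formulas

We use Cartesian coordinates, sum over repeated indices, and write $K\cdot L=K_{ij}L_{ij}$. Tensors tangential to $\Sigma$ are regarded as $n\times n$ matrices that annihilate $\nu$. Fix $s\in C_c^\infty(\mathbb R^n)$ with $s=0$ and $\nabla s=\nu$ on $\Sigma$, for example a cut-off signed distance function.

For a symmetric $C^1$ tensor $k$, define matrices $\Gamma^l(k)$ and $E^l(k)$, $1\le l\le n$, by

$$
\Gamma^l_{ij}(k)=\tfrac12(\partial_ik_{jl}+\partial_jk_{il}-\partial_lk_{ij}),\qquad
E^l_{ij}(k)=-\Gamma^l_{ij}(k)+\tfrac12\delta_{il}\,\partial_j\operatorname{tr}k .
$$

The $\Gamma^l_{ij}$ are the linearized Christoffel symbols, so $\operatorname{Ric}'_{ij}=\partial_l\Gamma^l_{ij}-\partial_i\Gamma^m_{mj}$. Thus

$$
\operatorname{Ric}'(k)=-\partial_lE^l(k),\qquad \operatorname{tr}E^l(k)=\partial_l\operatorname{tr}k-\partial_ik_{il}. \tag{2}
$$

For any metric $g$, the second fundamental form of $\Sigma$ is the restriction of $\nabla_g^2s/|ds|_g$ to $T\Sigma$. Linearizing this and its trace gives

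$$
A'(k)=\big(\nu_lE^l(k)\big)^\top+\tfrac12k(\nu,\nu)A,\qquad H'(k)=\operatorname{tr}A'(k)-A\cdot k^\top. \tag{3}
$$

Here we used that $\nu_lE^l$ and $-\nu_l\Gamma^l$ have the same tangential part.

**The matrix identity.** Let $\omega\in\mathbb R^n$ be a unit vector, let $P=I-\omega\otimes\omega$, and let $K$ be a real or complex symmetric matrix. Then

$$
T:=PKP=K-\omega\otimes K\omega-K\omega\otimes\omega+K(\omega,\omega)\,\omega\otimes\omega, \tag{4}
$$

and $\operatorname{tr}T=\operatorname{tr}K-K(\omega,\omega)$.

Each $E^l(k)$ is a linear function of $\nabla k$ with constant coefficients. If we substitute $\omega_mK$ for $\partial_mk$, $1\le m\le n$, then $2\omega_lE^l$ becomes

$$K-\omega\otimes K\omega-K\omega\otimes\omega+(\operatorname{tr}K)\,\omega\otimes\omega.$$

Comparing with (4),

$$
\partial_mk=\omega_mK\ \text{ for all }m\quad\Longrightarrow\quad 2\,\omega_lE^l=T+(\operatorname{tr}T)\,\omega\otimes\omega. \tag{5}
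$$

## 3. Proof of Theorem B

Put $B=A'(h)$. By (1) and (3), $\operatorname{tr}B=0$.

### Step 1. Make $h$ vanish on $\Sigma$

For a vector field $V$, write $(\mathcal LV)_{ij}=\partial_iV_j+\partial_jV_i$. Set

$$
Y=h\nabla s-\tfrac12h(\nabla s,\nabla s)\nabla s,\qquad V=sY,\qquad k=h-\mathcal LV .
$$

The field $V$ is $C^2$ with compact support, so $k\in C^1_{-q}(M)$. On $\Sigma$, (4) gives

$$\mathcal LV=\nu\otimes Y+Y\otimes\nu=h-h^\top=h.$$

Hence $k=0$ on $\Sigma$.

From the definition of $E^l$,

$$
E^l_{ij}(\mathcal LV)=-\partial_i\partial_jV_l+\delta_{il}\,\partial_j\operatorname{div}V. \tag{6}
$$

On $\Sigma$ we have $(\nabla^2V_l)^\top=Y_l(\nabla^2s)^\top=Y_lA$. So (3) gives $A'(\mathcal LV)=-(Y\cdot\nu)A+(Y\cdot\nu)A=0$, and therefore $A'(k)=B$.

From now on, $E^l$ means $E^l(k)$. Since $k$ vanishes on $\Sigma$, we have $\partial_mk=\nu_m\,\partial_\nu k$ there, so (5) applies with $\omega=\nu$ and $K=\partial_\nu k$. By (3), the tangential part of (5) reads $2B=T$. Since $\operatorname{tr}B=0$, (5) becomes

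$$
\nu_lE^l=B\quad\text{on }\Sigma. \tag{7}
$$

### Step 2. Integrate by parts

For every matrix-valued $\phi\in C^1_{-q}(M)$,

$$
\int_ME^l\cdot\partial_l\phi=\int_M\nabla^2v\cdot\phi-\int_\Sigma B\cdot\phi. \tag{8}
$$

To see this, recall that the outward normal of $M$ is $-\nu$. The divergence theorem gives

$$
\begin{aligned}
\int_ME^l(h)\cdot\partial_l\phi&=\int_M\nabla^2v\cdot\phi-\int_\Sigma\nu_lE^l(h)\cdot\phi,\\
\int_ME^l(\mathcal LV)\cdot\partial_l\phi&=-\int_\Sigma\nu_lE^l(\mathcal LV)\cdot\phi .
\end{aligned}
$$

The first line uses (1) and (2). Its volume integrands are $O(|x|^{-2q-2})$, hence integrable, and the flux through $|x|=R$ is $O(R^{n-2-2q})\to0$. The second line holds for smooth compactly supported $V$, because (6) gives $\partial_lE^l(\mathcal LV)=0$. It then holds for our $V$ by approximation in $C^2$. Subtracting and using (7) proves (8).

Take $\phi=fI$ in (8). Since $\Delta v=0$ and $\operatorname{tr}B=0$,

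$$
\int_M(\operatorname{tr}E^l)\,\partial_lf=0\qquad\text{for all }f\in C^1_{-q}(M). \tag{9}
$$

Next take $\phi=k$ in (8). Using $k|_\Sigma=0$ and $\Delta v=0$, we obtain

$$
\int_ME^l\cdot\partial_lk=\int_M\big(k\cdot\nabla^2v-(\operatorname{tr}k)\Delta v\big)=\int_M(\operatorname{tr}E^l)\,\partial_lv=0. \tag{10}
$$

The middle equality is an integration by parts together with (2). It has no boundary term, because $k=0$ on $\Sigma$ and the flux at infinity vanishes as before. The last equality is (9) with $f=v$.

### Step 3. Apply Plancherel's theorem

Extend $k$ and $E^l$ by zero to $\mathbb R^n$. Because $k=0$ on $\Sigma$, the distributional derivatives $\partial_mk$ are the zero extensions of the classical ones. They lie in $L^2(\mathbb R^n)$, since $2q+2>n$.

Let a hat denote the unitary Fourier transform on $L^2$, and put $\omega=\xi/|\xi|$. From $\partial_l\partial_mk=\partial_m\partial_lk$ we get $\omega_l\widehat{\partial_mk}=\omega_m\widehat{\partial_lk}$ almost everywhere. Contracting with $\omega_l$ gives

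$$
\widehat{\partial_mk}=\omega_mK,\qquad\text{where }K(\xi):=\omega_l\widehat{\partial_lk}(\xi).
$$

So (5) applies a second time. With $T(\xi)=PKP$, it gives

$$
2\,\omega_l\widehat{E^l}=T+(\operatorname{tr}T)\,\omega\otimes\omega .
$$

Applied to $f\in C_c^\infty(\mathbb R^n)$, (9) says that $\partial_l\operatorname{tr}E^l=0$ in distributions on all of $\mathbb R^n$. So the left side of the last display is trace-free. The right side has trace $2\operatorname{tr}T$. Therefore $\operatorname{tr}T=0$, and

$$
2\,\omega_l\widehat{E^l}=T. \tag{11}
$$

Since $P$ is a real orthogonal projection, $T\cdot\overline K=|T|^2$. By (10), Plancherel's theorem and (11),

$$
0=\int_{\mathbb R^n}E^l\cdot\partial_lk\,dx=\int_{\mathbb R^n}\omega_l\widehat{E^l}\cdot\overline K\,d\xi=\frac12\int_{\mathbb R^n}|T|^2\,d\xi .
$$

Thus $T=0$, and (11) shows that $\partial_lE^l=0$ in distributions on $\mathbb R^n$. The left side of (8) therefore vanishes for all $\phi\in C_c^\infty(\mathbb R^n)$, so that

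$$
\int_M\nabla^2v\cdot\phi=\int_\Sigma B\cdot\phi .
$$

Taking $\phi$ supported away from $\Sigma$ gives $\nabla^2v=0$. Taking $\phi$ arbitrary then gives $B=0$. This proves Theorem B, and with it Theorem A. $\qquad\blacksquare$

## 4. Complement: the solutions are pure gauge

This section is not needed for Theorems A and B. It shows that the same computation also describes the solutions of (1).

**Corollary.** *In Theorem B, suppose that $M=\mathbb R^n\setminus\Omega$, where $\Omega$ is nonempty and bounded, and that $\Omega$ and $M$ are connected. Then $v=0$, and $h=\mathcal LX$ for a vector field $X\in C^3(M)$ that vanishes on $\Sigma$.*

*Proof.* The function $v$ is affine and decays, so $v=0$.

By (4), $T=0$ means that $K=\omega\otimes y+y\otimes\omega$ with $y=K\omega-\frac12K(\omega,\omega)\omega$. Hence the Fourier transform of $\Gamma^l_{ij}(k)$ is $\omega_i\omega_jy_l$, and $\partial_m\Gamma^l_{ij}(k)$ is symmetric in $m,i,j$. Two applications of the Poincaré lemma for distributions on $\mathbb R^n$ give a vector field $U$ with

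$$\partial_i\partial_jU_l=\Gamma^l_{ij}(k).$$

These second derivatives are bounded, so $U\in C^1(\mathbb R^n)$. They vanish on the connected set $\Omega$, so after subtracting an affine map we have $U=0$ on $\overline\Omega$.

Now $\partial_mk_{ij}=\Gamma^i_{mj}(k)+\Gamma^j_{mi}(k)=\partial_m(\mathcal LU)_{ij}$. So $k-\mathcal LU$ is constant, and it vanishes on $\Omega$. Hence $X=U+V$ satisfies $\mathcal LX=h$ in $M$ and $X=0$ on $\Sigma$. Finally, $\partial_i\partial_jX_l=\Gamma^l_{ij}(h)\in C^1(M)$, so $X\in C^3(M)$. $\qquad\blacksquare$
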